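\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\langle #1\rangle_0}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gev}{\ \mathrm{GeV}}
\newcommand{\tev}{\ \mathrm{TeV}}

\begin{document}
\title{THE HIGGS SECTOR AND THE 1-TeV SCALE\\ WITHOUT PERTURBATION THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The case for a Higgs boson, or a substitute, on the 1-TeV scale rests on the
unitarity of tree diagrams. We derive in its place an exact inequality. In the
limit of vanishing electroweak gauge couplings, it holds for a local,
relativistic symmetry-breaking sector of any particle content and any coupling
strength. The results are \textit{(i)} an optimal bound on how well
measurements in a region of radius $r$ can find the orientation of the vacuum,
\textit{(ii)} a proof that the scalar spectral strength, weighted toward
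energies of order $1/r$ and below, is at least $1-(r\times1.09\tev)^2$ times
that of a light standard-model Higgs boson, and \textit{(iii)} nonperturbative
counterparts of the Higgs-mass bound and of the no-lose theorems for
nonstandard Yukawa couplings.
\end{abstract}

\section{Introduction}
Experiments were directed to the 1-TeV scale by an argument about unitarity.
Lee, Quigg, and Thacker \cite{lqt} found that the lowest-order amplitudes for
gauge-boson scattering are acceptable only if
\begin{equation}
M_H\le\left(8\pi\sqrt2/3G_F\right)^{1/2}\approx 1\tev .
\label{eq:lqt}
\end{equation}
Quigg's lectures \cite{quigg} combine this bound with the role of the Higgs
boson in $e^+e^-\to W^+W^-$, and conclude that a Higgs boson or a substitute
has to appear on that scale. A Higgs boson has since been found at $125\gev$
\cite{discovery}, and the same reasoning now serves to convert any anomaly in
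its couplings into an energy scale.

The reasoning is conditional. When a tree amplitude exceeds the unitarity
limit, we learn that the tree amplitude is wrong. To say how large any cross
section really is, we need a model of the strong interactions that correct it.

This paper removes the condition. Let $d\nu(s)$ be the spectral measure of the
scalar operator that gives mass to a fermion, in units in which the
standard-model Higgs boson contributes $\delta(s-M_H^2)\,ds$. We shall prove
that, for every length $r$,
\begin{equation}
\boxed{\;\int d\nu(s)\,w(r\sqrt s)\;\ge\;1-\Lambda^2r^2,\qquad
\Lambda\equiv\sqrt2\,\pi v\approx1.09\tev .\;}
\label{eq:main}
\end{equation}
Here $v\approx246\gev$, and $w$ is an explicit function that falls from
$w(0)=1$ to zero. The proof uses locality, Lorentz invariance, positivity, and
a conserved current. The 1 on the right-hand side is the full standard-model
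strength, and cannot be increased.

Section~\ref{sec:sector} reviews earlier work and states the assumptions.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:cons} the
consequences and their limits.

\section{The Symmetry-Breaking Sector}\label{sec:sector}
\subsection{What Is Known}
The unitarity argument has been extended in many directions. With no Higgs
boson at all, the low-energy theorem $a_{00}=s/16\pi v^2$ reaches $1/2$ at
$1.2\tev$ and unity at $1.7\tev$ \cite{cg}. For many Higgs bosons there are sum
rules for masses \cite{lw} and couplings \cite{ghw}. Appelquist and Chanowitz
\cite{ac} treated fermion masses, and multiboson final states \cite{mnw,dh}
lower their bounds to between about 3 and $170\tev$, according to the fermion.
The most general recent analyses allow arbitrary departures from the standard
Higgs couplings \cite{luty,ccls,bps}. All of these are tree-level results.

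Less is known beyond perturbation theory. Lattice studies give
$M_H\lesssim710\gev$ \cite{lattice}, a numerical result for a single elementary
doublet. A dispersion relation ties the $HWW$ coupling to an integral of total
cross sections \cite{fru}, but does not say at what energy the integral must be
saturated. The numerical $S$-matrix bootstrap limits the size of anomalous
couplings \cite{bootstrap}. The closest rigorous relative of (\ref{eq:main}) is
due to Dunlop and Newman \cite{dn}. They used Griffiths inequalities to show
that the longitudinal correlation function of the two-component $\phi^4$ model
dominates the transverse one. Their method depends on the ferromagnetic form of
that model. I know of no earlier lower bound on the scalar spectrum, with an
energy scale fixed by $v$, that is both model-independent and nonperturbative.

\subsection{Assumptions}
We set the electroweak gauge couplings to zero, the limit in which
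(\ref{eq:lqt}) is also obtained. The longitudinal $Z^0$ is then a massless
Goldstone boson $z$, and weak hypercharge is a spontaneously broken global
symmetry. Denote by $O_r$ the double cone $|t|+|\vec x|<r$, and by $\A_r$ the
von Neumann algebra of bounded bosonic operators localized there. We make three
assumptions. The first two are the usual setting for rigorous proofs of
Goldstone's theorem \cite{krs,es,haag}.
\begin{itemize}
\item[(A)] \emph{Relativistic quantum theory.} The Poincar\'e group acts
unitarily on the Hilbert space of bosonic states, with positive energy and a
unique vacuum $\Omega$. The vacuum is cyclic and separating for each $\A_r$
(the Reeh--Schlieder property).

\item[(B)] \emph{A local current.} There is a Hermitian, conserved, tempered
vector field $j_\mu$ with $\vev{[j_\mu(x),B]}=0$ for $B\in\A_r$ and
$|\vec x|>|t|+r$. It generates a one-parameter group of automorphisms
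$\alpha_\theta$ of $\A_r$, the hypercharge rotations, in the sense that
\begin{equation}
\delta(B)\equiv\frac{d}{d\theta}\vev{\alpha_\theta(B)}\Big|_{\theta=0}
=i\int d^3x\,\vev{[j_0(x),B]} .
\label{eq:ward}
\end{equation}

\item[(C)] \emph{An order parameter.} There is a Hermitian, tempered scalar
field $\varphi$ with $\vev{\varphi}\neq0$ that is local and changes sign under
$\alpha_\pi$. Precisely, if $f$ is a real test function supported in $O_r$,
then $\varphi(f)\Omega$ is a limit of vectors $X_n\Omega$, where $X_n\in\A_r$
is Hermitian and $\alpha_\pi(X_n)=-X_n$.
\end{itemize}
When $\varphi(f)$ is a self-adjoint odd operator affiliated with $\A_r$, we may
take $X_n=n\tanh[\varphi(f)/n]$.

Covariance and conservation force the massless part of the current's two-point
function to be proportional to $p_\mu p_\nu\,\delta(p^2)$. The current
therefore couples to just one massless particle,
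\begin{equation}
\langle\Omega|j_\mu(0)|z(p)\rangle=-ivp_\mu .
\label{eq:v}
\end{equation}
This equation defines $v$. With $Y=1$ for a Higgs doublet, it is the constant
in $M_Z=\frac12v\sqrt{g^2+g'^2}$, so $v\approx246\gev$.

\subsection{The Higgs Strength}
Suppose that a lepton acquires its mass from a coupling
$\overline{\mathsf L}\phi\mathsf R$. The operator $\phi$ may be an elementary
doublet, a combination of many scalar fields, or a technifermion bilinear. In
every case it has $Y=1$, so it changes sign under $\alpha_\pi$. We write
$\phi^0=(\varphi+i\chi)/\sqrt2$ and choose the phase and normalization so that
$\vev{\chi}=0$ and $\vev{\varphi}=v$. The interaction with $\varphi$ is then
$-(m_\ell/v)\,\varphi\,\bar\ell\ell$. The K\"all\'en--Lehmann representation,
\begin{equation}
\vev{\varphi(x)\varphi(0)}=v^2+\int d\nu(s)\int\frac{d^3p}{(2\pi)^3\,2p_0}\,
e^{-ip\cdot x},\qquad p_0=\sqrt{s+\vec p^{\,2}},
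\label{eq:kl}
\end{equation}
defines a positive measure $\nu$ of polynomial growth, which we call the
\emph{Higgs strength}. Quarks are treated in the same way.

A narrow scalar whose coupling is $\kappa$ times the standard one contributes
$\kappa^2$ to the strength. Broad resonances and continua are counted on the
same footing. Indeed, to lowest order in $m_\ell$, the spin-averaged cross
section for $\ell^+\ell^-$ annihilation through $\varphi$ is given by
\begin{equation}
\sigma(s)\,ds=\frac{\pi m_\ell^2}{2v^2}\,d\nu(s).
\label{eq:xsec}
\end{equation}
A lower bound on $\nu$ is thus a lower bound on a production rate.

\section{Why Something Like the Higgs Boson Must Exist}\label{sec:proof}
How could the mere size of $v$ force scalar states to exist? We shall see that
an observer confined to a region much smaller than $1/\Lambda$ can hardly
distinguish our vacuum from a rotated one. In particular, the observer cannot
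reliably tell $\vev{\varphi}=v$ from $\vev{\varphi}=-v$. So $\varphi$ must
fluctuate strongly in such a region, and by (\ref{eq:kl}) it can fluctuate only
by creating states.

\subsection{The Goldstone Boson Carries the Whole Charge}
Fix a Hermitian $B\in\A_r$. If we applied the Schwarz inequality directly to
(\ref{eq:ward}), the bound would involve every state the current creates,
including unknown spin-one resonances. Our first task is to remove them. The
device is Dyson's extra dimension \cite{dyson}, which underlies the
representation of commutators used in Refs.~\cite{ahr,es}. We include a proof
of what we need.

Let $M=\sqrt{P^2}$ be the mass operator, and define
\begin{equation}
F_\mu(x,y)=i\,\vev{\,j_\mu(x)\cos(yM)\,B-B\cos(yM)\,j_\mu(x)\,}.
\end{equation}
In this subsection and the next, $F_\mu$ is understood to be averaged in $x$
with a smooth nonnegative weight of unit integral and small support. This makes
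$F_\mu$ a smooth function and multiplies each momentum component by a factor of
modulus at most one. It also enlarges $r$ slightly, by an amount that we send
to zero at the end.

Both $\Box_x$ and $\partial_y^2$ insert a factor $-M^2$. Hence $F_\mu$ solves
the five-dimensional wave equation,
\begin{equation}
(\partial_t^2-\nabla^2-\partial_y^2)F_\mu=0 .
\label{eq:wave}
\end{equation}
It is even in $y$, and at $y=0$ it vanishes for $|\vec x|>|t|+r$. We claim that
it vanishes there for every $y$.

It suffices to treat the wedge $x^1-r>|t|$, whose rotations cover the region.
In the wedge, $F_\mu$ and $\partial_yF_\mu$ both vanish at $y=0$. The function
$F_\mu^+$ that equals $F_\mu$ for $y>0$ and zero for $y\le0$ is therefore also
a solution. With $t=\rho\sinh\eta$ and $x^1-r=\rho\cosh\eta$, the metric
becomes
\begin{equation}
\rho^2\left[d\eta^2-\frac{d\rho^2+dx_\perp^2+dy^2}{\rho^2}\right],
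\end{equation}
in which the fraction is the metric of four-dimensional hyperbolic space. Let
$d$ be the hyperbolic distance from a fixed point with $y<0$, and put
$\Phi=d+\frac12\sqrt{1+\eta^2}$. The sets on which $\Phi\le\mbox{constant}$ are
compact. If the support of $F_\mu^+$ were not empty, $\Phi$ would attain a
minimum on it, at a point with $d>0$. The level surface through that point is
smooth, and it is noncharacteristic because $|\partial_\eta\Phi|<\frac12$ while
the hyperbolic gradient of $d$ has unit length. Holmgren's theorem
\cite{hormander} states that a solution that vanishes on one side of such a
surface vanishes in a neighborhood of the point. This is a contradiction, and
the claim follows.

The charge $q(t,y)=\int d^3x\,F_0$ is thus an integral over a bounded region.
Current conservation makes it independent of $t$. Equation (\ref{eq:wave}) then
gives $\partial_y^2q=0$. Since $q$ is even in $y$, it is constant, and
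$q=\delta(B)$ for all $y$.

Now average over $0\le y\le y_0$ and let $y_0\to\infty$. The operator
$\sin(y_0M)/y_0M$ tends strongly to the projection on $M=0$. The vacuum does
not contribute, because $\vev{j_\mu}=0$, so only the Goldstone boson survives.
By (\ref{eq:v}), the limit of $F_0$ at $t=0$ is $v\,k(\vec x)$, where $k$ is
the real function with Fourier transform
\begin{equation}
\hat k(\vec p)=\tfrac12\left[b(\vec p)+b(-\vec p)^*\right],\qquad
b(\vec p)=\langle z(p)|B|\Omega\rangle .
\label{eq:k}
\end{equation}
The support and the charge pass to the limit by bounded convergence. We have
shown that
\begin{equation}
k(\vec x)=0\ \mbox{ for }|\vec x|>r,\qquad
\delta(B)=v\int d^3x\,k(\vec x).
\label{eq:whole}
\end{equation}

\subsection{Finding the Vacuum in a Small Laboratory}
A charge confined to a small ball requires a Goldstone wave function of large
norm. To make this quantitative, introduce the positive scalar product
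\begin{equation}
(k_1,k_2)=\int\frac{d^3p}{(2\pi)^3\,2|\vec p|}\,\hat k_1^*\hat k_2
=\int d^3x\,d^3x'\,\frac{k_1(\vec x)\,k_2(\vec x')}{4\pi^2|\vec x-\vec x'|^2}.
\end{equation}
One-particle states are orthogonal to the vacuum, so (\ref{eq:k}) and the
triangle inequality give
\begin{equation}
(k,k)\le\int\frac{d^3p}{(2\pi)^3\,2|\vec p|}\,|b|^2
\le\vev{B^2}-\vev{B}^2\equiv(\Delta B)^2 .
\label{eq:bessel}
\end{equation}

We compare $k$ with the Riesz equilibrium density of the ball \cite{landkof},
\begin{equation}
\mu(\vec x)=\frac{1}{\pi^2r^2\sqrt{r^2-\vec x^{\,2}}}\quad(|\vec x|<r),
\qquad\int d^3x\,\mu=1 .
\end{equation}
Its potential is constant inside the ball. To see this, use polar coordinates
centered on the interior point $\vec x$. Opposite directions pair up into
chords, which fill a solid angle $2\pi$, and the integral of
$(r^2-\vec x'^{\,2})^{-1/2}$ along any chord is $\pi$. Therefore
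\begin{equation}
\int d^3x'\,\frac{\mu(\vec x')}{4\pi^2|\vec x-\vec x'|^2}
=\frac{2\pi\cdot\pi}{4\pi^2\cdot\pi^2r^2}=\frac1{2\pi^2r^2}.
\end{equation}
It follows that $(\mu,\mu)=1/2\pi^2r^2$ and $(\mu,k)=\int d^3x\,k/2\pi^2r^2$.
The Schwarz inequality now reads $(\int d^3x\,k)^2\le2\pi^2r^2\,(k,k)$.
Together with (\ref{eq:whole}) and (\ref{eq:bessel}), this gives our first
result. \emph{For every Hermitian $B\in\A_r$,}
\begin{equation}
\left|\frac{d}{d\theta}\vev{\alpha_\theta(B)}\right|_{\theta=0}
\le\Lambda r\,\Delta B,\qquad\Lambda=\sqrt2\,\pi v .
\label{eq:fisher}
\end{equation}

In the language of estimation theory \cite{bc}, the quantum Fisher information
about the vacuum angle that is available in $O_r$ is at most $2\pi^2v^2r^2$.
Estimates of $\delta(B)$ in terms of the vector $B\Omega$ are familiar from
proofs of Goldstone's theorem \cite{krs,bdlr}, and Chen and Green \cite{green}
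have related the Fisher information to Goldstone-boson correlators at long
wavelengths. What we need, and what (\ref{eq:fisher}) supplies, is a bound that
holds at \emph{short} distances and depends on nothing but $v$.

\subsection{Half a Turn}
We must next pass from an infinitesimal rotation to the rotation by $\pi$ that
reverses $\varphi$. Integrating (\ref{eq:fisher}) in the manner of Mandelstam
and Tamm \cite{mt} would lose a factor $\pi/2$, and would account for only
$4/\pi^2$ of a Higgs boson. The following argument avoids that loss.

We use two standard facts about a von Neumann algebra $\A$. First, if $\A$ has
a cyclic and separating vector, then each of its automorphisms is implemented
by a unitary operator \cite{kr}. Second, for any unit vectors $\Omega$ and
$\Omega'$,
\begin{equation}
\sup_{u}|\langle\Omega'|u|\Omega\rangle|
=\inf_{\{e_i\}}\sum_i\|e_i\Omega\|\,\|e_i\Omega'\| .
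\label{eq:uhlmann}
\end{equation}
Here $u$ runs over the unitary operators that commute with $\A$, and $\{e_i\}$
runs over the finite sets of orthogonal projections in $\A$ that sum to one
\cite{au}.

Take such a set of nonzero projections in $\A_r$, and let
$p_i(\theta)=\vev{\alpha_\theta(e_i)}$. These probabilities are positive,
because $\Omega$ is separating. Applying (\ref{eq:fisher}) to
$B=\sum_i(\dot p_i/p_i)\,\alpha_\theta(e_i)$ at fixed $\theta$, we find
\begin{equation}
\sum_i\dot p_i^{\,2}/p_i\le\Lambda^2r^2 .
\end{equation}
The unit vector with components $\sqrt{p_i(\theta)}$ thus moves on a sphere
with speed at most $\Lambda r/2$. For $0\le\Lambda r\theta\le\pi$, it follows
that
\begin{equation}
\sum_i\sqrt{p_i(0)\,p_i(\theta)}\ge\cos(\Lambda r\theta/2).
\label{eq:angle}
\end{equation}

Fix a number $a>\Lambda r/2$ and an integer $n>2a$. Let $V$ be a unitary
operator with $VBV^\dagger=\alpha_{\pi/n}(B)$ on $\A_r$. Any product $U=Vu$
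implements the same rotation. By (\ref{eq:uhlmann}) with
$\Omega'=V^\dagger\Omega$, and by (\ref{eq:angle}), we can choose $u$ and its
phase so that $\vev{U}\ge\cos(\pi a/n)$. Then
\begin{equation}
\|(U-1)\Omega\|\le\pi a/n .
\label{eq:step}
\end{equation}

Write $U=e^{i\pi K/n}$, where $K$ is Hermitian with spectrum in $[-n,n]$. The
operator $K$ acts as a charge on $\A_r$, although its spectrum need not consist
of integers. Let $D$ be the distance from $K$ to the nearest even integer. We
have $D\le\min(|K|,1)$, and the sine is concave and increasing on $[0,\pi/2]$.
Hence $|U-1|=2\sin(\pi|K|/2n)\ge2\sin(\pi/2n)\,D$, an inequality between
functions of $K$. With (\ref{eq:step}), this gives
\begin{equation}
\|D\Omega\|\le\frac{\pi a/n}{2\sin(\pi/2n)} .
\label{eq:D}
\end{equation}

Now let $X\in\A_r$ be Hermitian, with $\alpha_\pi(X)=-X$. The unitary operator
$T=U^n=e^{i\pi K}$ implements $\alpha_\pi$, so $XT=-TX$. It follows that
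$X\,G(T)=G(-T)\,X$, first for polynomials in $T$ and $T^{-1}$ and then for
every continuous function $G$ on the unit circle. Our operator $D$ is $G(T)$
with $G(\zeta)=|\arg\zeta|/\pi$, for which $G(-\zeta)=1-G(\zeta)$. Therefore
\begin{equation}
XD+DX=X .
\end{equation}
The vacuum expectation value of this identity gives
$|\vev X|\le2\|D\Omega\|\,\|X\Omega\|$. We insert (\ref{eq:D}), let
$n\to\infty$, and then let $a\to\Lambda r/2$. This yields our second result.
\emph{For every Hermitian $X\in\A_r$ that changes sign under half a turn,}
\begin{equation}
\vev{X}^2\le\Lambda^2r^2\,\vev{X^2}.
\label{eq:half}
\end{equation}

\subsection{The Scalar Spectrum}
By assumption (C), the inequality (\ref{eq:half}) extends to $X=\varphi(f)$.
For a real $f$ supported in $O_r$, with $\int d^4x\,f=1$, we insert
(\ref{eq:kl}) and divide by $v^2$ to obtain
\begin{equation}
2\pi^2r^2\int d\nu(s)\int\frac{d^3p}{(2\pi)^3\,2p_0}\,|\hat f(p)|^2
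\ge1-\Lambda^2r^2 .
\label{eq:general}
\end{equation}
The same holds when $f$ is a finite real measure on the closure of $O_r$.
Indeed, convolution with a narrow, smooth probability density makes $f$ a test
function, does not increase $|\hat f|$, and enlarges $r$ as little as we
please.

We choose an average over time at a single point of space,
\begin{equation}
f(x)=\frac{2\sqrt{r^2-t^2}}{\pi r^2}\,\delta^3(\vec x)\quad(|t|\le r),
\qquad\hat f(p)=\frac{2J_1(p_0r)}{p_0r}.
\label{eq:f}
\end{equation}
Then (\ref{eq:general}) becomes the inequality (\ref{eq:main}) announced in the
Introduction, with
\begin{equation}
w(\xi)=2\int_\xi^\infty\frac{d\omega}{\omega}\,J_1^2(\omega)\,
\sqrt{1-\xi^2/\omega^2}\, .
\label{eq:w}
\end{equation}
This completes the proof.

The weight $w$ decreases strictly from $w(0)=1$, and behaves as $1/2\xi$ at
large $\xi$. To evaluate it, exchange the order of integration in its Mellin
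transform, which factors into a beta function and a Weber--Schafheitlin
integral:
\begin{equation}
\int_0^\infty d\xi\,\xi^{2u-1}w(\xi)=
\frac{\Gamma(u)\,\Gamma(1+u)\,\Gamma(\frac12-u)}
{4\,\Gamma(\frac32+u)\,\Gamma(1-u)\,\Gamma(2-u)},\qquad0<u<\tfrac12 .
\end{equation}
The poles at $u=0,-1,-2,\ldots$ give the rapidly convergent series
\begin{equation}
w(\xi)=1-\frac{\xi^2}{8}\,c+\frac{\xi^4}{128}\Big(c-\frac13\Big)
-\frac{5\xi^6}{12288}\Big(c+\frac1{60}\Big)+\cdots,
\label{eq:series}
\end{equation}
where $c=2\ln(4/\xi)+\frac32-2\gamma_E$. In particular,
$w_1\equiv w(1)\approx0.631$.

\subsection{Can the Constants Be Improved?}
Consider the standard Higgs sector in the limit of vanishing self-coupling at
fixed $v$. The fields $\varphi-v$ and $\chi$ are then free and massless, and
assumptions (A)--(C) hold. With $f$ approaching (\ref{eq:f}), both $\varphi(f)$
and $\chi(f)$ are Gaussian, with variance $1/2\pi^2r^2$. A rotation by $\theta$
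gives $\chi(f)$ a mean of magnitude $v\sin\theta$. The bounded operators
$B=n\sin[\chi(f)/n]$ therefore approach equality in (\ref{eq:fisher}) as
$n\to\infty$, for every $r$.

For $X=\varphi(f)$, the ratio of the two sides of (\ref{eq:half}) is
$1/(1+\Lambda^2r^2)$, which tends to one at small $r$. So $\sqrt2\,\pi v$ is
the best constant in both inequalities. Finally, the left-hand side of
(\ref{eq:main}) is exactly 1 in this model, so the leading term on the
right-hand side is also optimal. I make no such claim for the coefficient of
$r^2$ in (\ref{eq:main}).

\section{Consequences for the 1-TeV Scale}\label{sec:cons}
\subsection{Bounds on the Higgs Mass}
A strongly coupled scalar channel need not contain a narrow resonance, so we
must say what we mean by its mass. Define $M_H(r)$ to be the least mass for
which
\begin{equation}
w\big(rM_H(r)\big)\le\int d\nu(s)\,w(r\sqrt s).
\end{equation}
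For a single narrow state with standard couplings, this is the ordinary mass.
By (\ref{eq:main}), $1-w(rM_H(r))\le\Lambda^2r^2$. Choosing $r$ so that
$\Lambda^2r^2=1-w_1$, we find
\begin{equation}
M_H(r)\le\frac1r=\frac{\sqrt2\,\pi v}{\sqrt{1-w_1}}\approx1.8\tev .
\label{eq:mass}
\end{equation}
At this resolution, every theory that satisfies (A)--(C) shows at least as much
scalar strength as a narrow standard Higgs boson of $1.8\tev$. The bound
(\ref{eq:lqt}) can be evaded by strong coupling, whereas (\ref{eq:mass})
cannot.

At finer resolution, the series (\ref{eq:series}) gives
\begin{equation}
M_H^2\left[\ln\frac{4}{M_Hr}+\frac34-\gamma_E\right]
\le8\pi^2v^2\left[1+O(M_H^2r^2)\right].
\end{equation}
This has the form of the triviality bound reviewed in Ref.~\cite{quigg}, with
$8\pi^2$ in place of the one-loop coefficient $4\pi^2/3$. At small $r$,
however, $M_H(r)$ is sensitive to even a faint continuum. The proper reading is
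that one massive Higgs boson cannot be the whole scalar channel at arbitrarily
short distances.

\subsection{The Strength below a Given Energy}\label{sub:below}
For a composite order parameter, as in technicolor, $\nu$ may grow so fast that
the integral in (\ref{eq:main}) diverges. We then need a weight that falls more
quickly. Convolve (\ref{eq:f}) $n$ times with the uniform distribution on
$|t|\le1/Q$. This increases the radius to $r+n/Q$, and multiplies $|\hat f|^2$
by at most $h(s)=\min(1,Q^2/s)^n$. From (\ref{eq:general}) at the larger
radius,
\begin{equation}
\int d\nu(s)\,h(s)\,w(r\sqrt s)\ge\left(1+\frac{n}{Qr}\right)^{-2}
-\Lambda^2r^2 .
\label{eq:cut}
\end{equation}
Since $\nu$ grows only polynomially, the total $S=\int d\nu\,h$ is finite for
large enough $n$.

Let $N(E)$ be the strength carried by states of mass at most $E$, and set
$r=1/E$. The weight $w$ is at most 1 below $E$ and at most $w_1$ above it. The
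left-hand side of (\ref{eq:cut}) is therefore at most $(1-w_1)N(E)+w_1S$, and
\begin{equation}
N(E)\ge1-\frac{\Lambda^2/E^2+2nE/Q+w_1(S-1)}{1-w_1}.
\end{equation}
If the total strength is finite, we may let $Q\to\infty$. With the constants
rounded, the result is
\begin{equation}
N(E)\ge1-\left(\frac{1.8\tev}{E}\right)^2-1.7\,(S-1).
\label{eq:N}
\end{equation}
Letting $r\to0$ in (\ref{eq:main}) shows that $S\ge1$ in this case. For
doublets and singlets at tree level, that inequality follows from the sum rules
of Ref.~\cite{ghw}.

It is instructive to compare (\ref{eq:N}) with its perturbative ancestor. For
one doublet mixed with any number of singlets, $S=1$ at tree level, and
unitarity requires $\sum_i\kappa_i^2M_i^2\lesssim(1\tev)^2$ \cite{lqt,lw}. This
implies $N(E)\gtrsim1-(1\tev/E)^2$. We see that the same law holds at any
coupling, with a scale 1.8 times larger. A theory can move its scalar strength
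to higher energies only by having more strength in total than the standard
model.

\subsection{Nonstandard Higgs Couplings}
The 125-GeV boson may or may not supply the whole strength for a given fermion.
For the electron, its coupling has not been observed at all. Let $\kappa^2$ be
the strength in the resonance peak, and let $\nu'$ be the rest of $\nu$. Since
$w\le1$,
\begin{equation}
\int d\nu'(s)\,w(r\sqrt s)\ge1-\kappa^2-\Lambda^2r^2 .
\end{equation}
If $\kappa^2<1$, at least half of the missing strength must therefore be
present at the resolution
\begin{equation}
\frac1r=\frac{2\pi v}{\sqrt{1-\kappa^2}}
\approx\frac{1.55\tev}{\sqrt{1-\kappa^2}} .
\label{eq:nolose}
\end{equation}
For $\kappa^2=0.8$, this is $3.5\tev$. The tree-level scales of
Refs.~\cite{ac,dh} rise as the fermion becomes lighter, and mark the failure of
an approximation. The scale (\ref{eq:nolose}) is the same for every fermion,
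and by (\ref{eq:xsec}) it comes with a guaranteed rate.

Unequal couplings have a similar consequence, whether they are too small or too
large. Suppose that two fermions couple to the operators $\varphi_1$ and
$\varphi_2$. Treat the observed boson as a single narrow state, with couplings
$\kappa_1\neq\kappa_2$. The combination
$(\kappa_2\varphi_1-\kappa_1\varphi_2)/(\kappa_2-\kappa_1)$ satisfies (C), has
expectation value $v$, and does not create that state. We apply (\ref{eq:main})
to it, and use the Schwarz inequality on the remaining states, to find
\begin{equation}
\int\left[d\nu_1'(s)+d\nu_2'(s)\right]w(r\sqrt s)\ge
\frac{(\kappa_1-\kappa_2)^2}{\kappa_1^2+\kappa_2^2}\,
\left(1-\Lambda^2r^2\right).
\end{equation}
Here the required signal shrinks with the anomaly, but its energy scale stays
fixed. Both results can be given a rapidly falling weight by the method of
\S\ref{sub:below}.

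\subsection{An Assessment}
These results have definite limits. They bound a weighted spectral strength,
and do not locate a pole. The strength may lie in a new particle, a broad
resonance, or a continuum of Higgs bosons and longitudinal gauge bosons. For
orientation, the lowest-order two-Goldstone continuum of a Higgsless theory,
$d\nu=3\,ds/32\pi^2v^2$, would accumulate unit strength by $2.5\tev$ if it
could be trusted that far. Within the minimal model, the perturbative and
lattice bounds on the pole mass remain numerically stronger than
(\ref{eq:mass}).

We have not estimated corrections from the electroweak gauge couplings. Nor
have we obtained a scale for anomalies in the $HWW$ or $HHH$ couplings, or for
a common enhancement of all the Yukawa couplings. The interpretation of $\nu$
as a cross section requires that the fermion mass arise from a coupling to a
scalar operator, although the inequalities hold for any order parameter.
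Finally, assumptions (A)--(C) describe a continuum theory. For an effective
theory such as the standard model, the results apply to any completion that
satisfies them.

\section{Concluding Remarks}
The 1-TeV scale was first identified as the energy at which a perturbative
calculation would fail. It also has an exact meaning. In a region smaller than
$1/\sqrt2\,\pi v$, no measurement can establish with certainty the sign of the
electroweak order parameter. The fluctuations that conceal the sign must be
carried by scalar states, whose weighted strength is at least that of a light
standard Higgs boson, less $2\pi^2v^2r^2$.

Only one broken $U(1)$ symmetry entered the proof. The same inequalities
therefore apply to the quark condensate in the chiral limit of QCD, with $v$
replaced by the pion decay constant. It remains to be seen whether a similar
argument can bound $W_LW_L$ scattering itself.

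\end{document}
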